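# A short proof of the Lavancier–Poinas–Waagepetersen theorem on estimating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavancier, Poinas and Waagepetersen gave a general consistency and normality theorem for estimating functions of non-stationary point processes, and applied it to determinantal point processes (DPPs). We prove the general theorem from one variance bound and one contraction estimate. We then prove the determinantal theorems, including the central limit theorem on which they rest, by an elementary bound on graph integrals. This replaces negative association, mixing and Stein's method, and removes the assumptions on kernel decay and window shape. The normality assertion of the general theorem, as printed, lacks a non-degeneracy condition. We give a counterexample and supply a condition of optimal order, which holds automatically in the determinantal theorems.

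## 1. Results and earlier work

### Setting

Let $X$ be a simple point process on $\mathbb R^d$ from a parametric family with joint intensities $\rho^{(q)}(\cdot;\theta)$. The true parameter $\theta^*$ is interior to $\Theta\subset\mathbb R^p$. We observe $X$ in bounded windows $W=W_n$ of volume $N=|W_n|\to\infty$.

Given $f_i:(\mathbb R^d)^{q_i}\times\Theta\to\mathbb R^{p_i}$ with $p_1+\dots+p_l=p$, let $e_n(\theta)\in\mathbb R^p$ have blocks
$$
\sum^{\ne}_{x\in (X\cap W)^{q_i}}f_i(x;\theta)-\int_{W^{q_i}}f_i(x;\theta)\rho^{(q_i)}(x;\theta)\,dx .
$$
Let $H_n(\theta)$ be the $p\times p$ matrix with row blocks $N^{-1}\int_{W^{q_i}}f_i\,(\nabla_\theta\rho^{(q_i)})^T$. Put $H=H_n(\theta^*)$ and $\Sigma_n=\operatorname{Var}e_n(\theta^*)$. At $\theta^*$, write
$$
c_q(x,y)=\rho^{(2q)}(x,y)-\rho^{(q)}(x)\rho^{(q)}(y).
$$

The hypotheses of [LPW] are as follows, with $\theta$ in a ball $B$ about $\theta^*$ and $q\in\{q_1,\dots,q_l\}$.

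- **(F1), (X1).** The functions $f_i$ and $\rho^{(q)}$ are $C^2$ in $\theta$. They and their first two $\theta$-derivatives are uniformly bounded.
- **(F2).** For some $R>0$, $f_i(x;\theta)=0$ when $\operatorname{diam}x>R$.
- **(F3).** $\liminf_n\inf_{|\phi|=1}\phi^TH\phi>0$.
- **(F3′).** The inverses $H_n(\theta)^{-1}$ exist and are uniformly bounded for large $n$.
- **(X2).** At $\theta^*$, the intensities $\rho^{(q)},\dots,\rho^{(2q)}$ exist, and $\rho^{(q)},\dots,\rho^{(2q-1)}$ are bounded. For all bounded $V$, $\int_V\varphi_V<C_0$, where
$$
\varphi_V(u)=\sup\{c_q(x,y):x_1=u,\ y_1\in V,\ \operatorname{diam}x<R,\ \operatorname{diam}y<R\}.
$$
- **(X3).** $\Sigma_n^{-1/2}e_n(\theta^*)\Rightarrow\mathcal N(0,I_p)$.

Besides $N\to\infty$, we have made two conventions explicit: bounds on derivatives include order zero, and $C_0$ does not depend on $V$. Dropping either one makes even consistency false (Section 4).

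### The theorems

**Theorem 1.** Assume (F1), (F2), (X1), (X2), and either (F3) or (F3′).

**(a)** There are estimators $\hat\theta_n$ with
$$
\mathbb P\big(e_n(\hat\theta_n)=0\big)\to1,\qquad \sqrt N(\hat\theta_n-\theta^*)=O_P(1).
$$
Any consistent sequence of roots equals $\hat\theta_n$ with probability tending to one.

**(b)** These estimators satisfy
$$
|NH(\hat\theta_n-\theta^*)-e_n(\theta^*)|\le O_P(N^{-1/2})\,|e_n(\theta^*)|.
$$

**(c)** Suppose also that (X3) holds and that
$$
\lambda_{\max}(\Sigma_n)/\lambda_{\min}(\Sigma_n)=o(N).\tag{C}
$$
Then
$$
N\Sigma_n^{-1/2}H(\hat\theta_n-\theta^*)\Rightarrow\mathcal N(0,I_p).\tag{1}
$$

Theorem 2.1 of [LPW] consists of the existence and rate in (a), together with (c) stated without (C). **Without (C), that last assertion is false.** In Section 4 it fails with an eigenvalue ratio of exactly $N$.

Condition (C) always holds if $p=1$. Lemma 3 below gives $\lambda_{\max}(\Sigma_n)=O(N)$, so (C) also holds whenever $\lambda_{\min}(\Sigma_n)\to\infty$, however slowly.

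**Theorem 2.** Let the family consist of DPPs with real, symmetric, continuous kernels $K_\theta$, so that $\rho^{(q)}(x;\theta)=\det[K_\theta(x_a,x_b)]$. Assume (F1), (F2), either (F3) or (F3′), and

- **(D1).** $K_\theta$ is $C^2$ in $\theta\in B$, and it and its first two $\theta$-derivatives are uniformly bounded.

Then (a) and (b) hold. If moreover

- **(D3).** $\liminf_n\lambda_{\min}(\Sigma_n)/N>0$,

then (X3) and (1) hold.

This contains Theorems 3.1 and 3.4 of [LPW], which treat $q_1=2$ and $(q_1,q_2)=(1,2)$. Those theorems also assume (D2), decay of the kernel at rate $o(r^{-(d+\varepsilon)/2})$. For normality they further assume (W), that a neighbourhood of $\partial W_n$ has volume $o(N)$. Neither assumption is needed here.

### Earlier proofs and what is new

*Roots.* There are two standard routes. One uses Brouwer's theorem [AS]; the version for point processes [WG, Theorem 2] requires positivity as in (F3). The other uses contractions. Jacod and Sørensen [JS] assume uniform convergence of the Jacobian to a limit, and treat existence, rate and limit law separately. Mies and Podolskij [MP, Theorem A.2] use contractions on shrinking balls. The proof of Theorem 2.1 of [LPW] is in a separate supplement that I have not seen, so my comparison is with these routes.

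We use the classical contraction map and Cramér's device [C] of bounding one more derivative. A single inequality, (4), then gives existence, rate, uniqueness and linearisation, under (F3) and (F3′) at once. No limiting Jacobian or uniform law of large numbers is needed. Variances are computed only at $\theta^*$, and only an upper bound on $c_q$ is used.

*The determinantal central limit theorem.* This is the deepest input to [LPW], which imports it from Poinas, Delyon and Lavancier [PDL]. Their proof uses negative association of DPPs, a covariance inequality, bounds on mixing coefficients, Bolthausen's form of Stein's method, and truncation. Other results cover linear statistics [S2], stationary DPPs [BL], or rapidly decaying correlations [BYY], recently with rates of convergence [CXY].

We replace the argument of [PDL] by the standard expansion of cumulants in connected diagrams (see [FGY, Lemma 1]; it is rederived below) and the short Lemma 4. Mingo and Speicher [MS] proved sharper bounds for analogous graph sums of matrices, but the crude bound here suffices.

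To my knowledge, this proof, the removal of (D2) and (W), and the counterexample are new. No lemma of [LPW] or [PDL] is used.

## 2. Proof of Theorem 1

Constants $C$ do not depend on $n$, and we take $N\ge1$. Let
$$
D=D_q=\{x\in W^q:\operatorname{diam}x<R\},
$$
so that $|D|\le CN$. Tuples of diameter exactly $R$ form a null set and can be ignored. Write $S_q(g)$ for the sum of $g(x)$ over the tuples $x\in D_q$ of distinct points of $X$.

**Lemma 3.** Under (X2), $\operatorname{Var}S_q(g)\le CN$ whenever $|g|\le1$.

*Proof.* Write $c=c_q=c^+-c^-$. We first show that
$$
\iint_{D^2}c^+\le CN.\tag{2}
$$
Let $V=\{u\in W:\varphi_W(u)>0\}$. Since $c$ is symmetric, every positive term in the supremum defining $\varphi_W(u)$, for $u\in W$, has $y_1\in V$. Thus $\varphi_W=\varphi_V$ on $V$, and the left side of (2) is at most $C|D|\int_V\varphi_V\le CN$.

Split the pairs of tuples according to whether they share a point. Campbell's formula gives
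$$
\operatorname{Var}S_q(g)=\mathbb E\sum_{x\cap y\ne\emptyset}g(x)g(y)+\iint_{D^2}g(x)g(y)c(x,y)\,dx\,dy.\tag{3}
$$
The union of two overlapping tuples has between $q$ and $2q-1$ points and diameter at most $2R$. Each such set arises from boundedly many pairs. The intensities of these orders are bounded, so the first term in (3) is $O(N)$.

Now take $g=1$. A variance is nonnegative, so (3) gives $\iint c^-\le CN+\iint c^+$. By (2), $\iint|c|\le CN$. Substituting this in (3) proves the lemma for every $g$. ∎

*Proof of Theorem 1.* Translate the parameter so that $\theta^*=0$. The matrices $H$ are bounded. So are the matrices $H^{-1}$ for large $n$: this is part of (F3′), and it follows from (F3) because $|H\phi|\ge\phi^TH\phi$ for unit $\phi$.

The roots of $e_n$ are the fixed points of
$$
T(\theta)=\theta+(NH)^{-1}e_n(\theta).
$$
Every entry of $e_n(0)$ and of $e_n'(0)+NH$ has the form $S_q(g)-\mathbb ES_q(g)$ with $g$ bounded. By Lemma 3, its mean absolute value is $O(\sqrt N)$. Also
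$$
\sup_B\|e_n''\|\le C\sum_i\big(S_{q_i}(1)+N\big),
$$
and the right side has mean $O(N)$. Hence
$$
Y=\sqrt N\,|T(0)|+\sqrt N\,\|T'(0)\|+\sup_B\|T''\|
$$
has bounded mean, so $Y=O_P(1)$. The mean value inequality gives
$$
\|T'(\theta)\|\le Y\big(N^{-1/2}+|\theta|\big),\qquad\theta\in B.\tag{4}
$$

**(a)** Put $r=N^{-1/4}$, and take $n$ so large that $\{|\theta|\le r\}\subset B$. The event $\{Yr\le1/4\}$ has probability tending to one. On this event $|T(0)|\le r/4$, and (4) gives $\|T'(\theta)\|\le1/2$ for $|\theta|\le r$. So $T$ is a contraction of that ball into itself, and its fixed point $\hat\theta_n$ satisfies
$$
|\hat\theta_n|\le2|T(0)|\le2Y/\sqrt N.\tag{5}
$$
The fixed point is measurable, being the limit of the iterates of $T$ from $0$. Off the event, put $\hat\theta_n=0$.

If $\tilde\theta_n$ is another consistent sequence of roots, (4) shows that $T$ has Lipschitz constant $o_P(1)$ on the segment from $\hat\theta_n$ to $\tilde\theta_n$. The two fixed points therefore coincide with probability tending to one.

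**(b)** On the same event, (4) and (5) give
$$
|\hat\theta_n-T(0)|=|T(\hat\theta_n)-T(0)|\le\frac{2Y(1+2Y)}{\sqrt N}\,|T(0)|.
$$
Since $NHT(0)=e_n(0)$ and $H,H^{-1}$ are bounded, this proves (b).

**(c)** We have $\mathbb E|e_n(0)|^2\le p\lambda_{\max}(\Sigma_n)$. By (b), the left side of (1) differs from $\Sigma_n^{-1/2}e_n(0)$ by
$$
O_P\left(\sqrt{\frac{\lambda_{\max}(\Sigma_n)}{N\lambda_{\min}(\Sigma_n)}}\right)=o_P(1).
$$
Now apply (X3). ∎

**Remark.** Without (C), the limit (1) still holds under (X3) if $H$ is replaced by the observed matrix $\bar H=-N^{-1}\int_0^1e_n'(t\hat\theta_n)\,dt$. Indeed, $N\bar H\hat\theta_n=e_n(0)$ at a root. By (4), $\bar H=H+O_P(N^{-1/2})$. Condition (C) is needed only to exchange these two matrices.

## 3. Proof of Theorem 2

Write $K=K_{\theta^*}$ and $M=\sup|K|$. Joint intensities are nonnegative and $K$ is continuous, so every matrix $[K(x_a,x_b)]$ is positive semidefinite.

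Fischer's inequality says that the determinant of such a matrix is at most the product of the determinants of two complementary diagonal blocks. Thus $c_q\le0$. Determinants are polynomials in their entries, so (D1) gives (X1) and bounds every intensity. Hence (X2) holds, and Theorem 1 gives (a) and (b).

Under (D3), Lemma 3 gives (C). It remains to prove (X3).

We use the basic existence criterion for DPPs [S1, Theorem 3]: a Hermitian, locally trace class kernel defines a DPP if and only if its operator satisfies $0\le K\le I$. Our kernel is locally trace class by Mercer's theorem. On any closed ball containing $u$, its Mercer expansion gives
$$
\int K(u,v)^2\,dv=\sum_j\lambda_j^2\phi_j(u)^2\le\sum_j\lambda_j\phi_j(u)^2=K(u,u).
$$
Letting the ball grow, we obtain the only bounds on $K$ that we need:
$$
|K|\le M,\qquad\|K(u,\cdot)\|_2^2\le M,\qquad\|K\|_{L^2\to L^2}\le1.\tag{6}
$$
They also hold, in either variable, for each translate $K(\cdot+s,\cdot+t)$.

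**Lemma 4.** Let $G$ be a connected loopless multigraph on $\{1,\dots,m\}$ with all degrees even. Attach a translate $K_e$ of $K$ to each edge $e=(i,j)$, and let $|h_i|\le\mathbf 1_W$. Then
$$
\left|\int\prod_ih_i(y_i)\prod_{e=(i,j)}K_e(y_i,y_j)\,dy\right|\le CN^{\max\{1,(m-1)/2\}},
$$
where $C$ depends only on $G$ and $M$.

*Proof.* Order the vertices so that each one after the first has an edge to an earlier vertex. Take absolute values and integrate the variables in reverse order. By (6) and Cauchy–Schwarz:

- a vertex with exactly one edge to earlier vertices contributes at most $\sqrt{MN}$;
- a vertex with at least two such edges contributes at most $C$;
- the first vertex contributes at most $N$.

If $m\ge2$, the last vertex has at least two such edges. This settles $m\le2$.

Let $m\ge3$. All degrees are at least two, so $G$ contains a cycle, where two parallel edges count as a cycle.

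Suppose some cycle misses a vertex. Start the ordering by going round this cycle. Its last vertex and the last vertex of $G$ are distinct, and each contributes at most $C$. The total is at most $CN\cdot N^{(m-3)/2}$, as required.

Otherwise $G$ is itself a cycle, since an additional edge would create a shorter one. Number the vertices along it and fix $y_1$. The integral over the other variables, now without absolute values, has the form
$$
\langle a,\ h_2K_2h_3\cdots K_{m-1}h_m\,b\rangle.
$$
Here $a$ and $b$ are translated rows of $K$, the $K_i$ are translates of $K$ acting as operators, and the $h_i$ act by multiplication. By (6), this has modulus at most $M$. Integrating over $y_1$ gives at most $MN$. ∎

**Lemma 5.** Fix $k\ge3$ and orders $r_1,\dots,r_k$. If $|g_j|\le1$, the joint cumulant of $S_{r_1}(g_1),\dots,S_{r_k}(g_k)$ is $O(N^{(k-1)/2})$, uniformly in the $g_j$.

*Proof.* Set $g_j=0$ off $D_{r_j}$. Expand the product of the $k$ sums, and group the terms by which points coincide. Such a pattern is a partition $\pi$ of the slots $(j,a)$, $1\le a\le r_j$, in which no block contains two slots with the same $j$. Give each block $b$ a variable $z_b$, and let $z^{(j)}$ be the resulting argument of $g_j$. Campbell's formula and the expansion of the determinant give
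$$
\mathbb E\prod_jS_{r_j}(g_j)=\sum_{\pi,\sigma}\operatorname{sgn}(\sigma)\int\prod_jg_j(z^{(j)})\prod_{b\in\pi}K(z_b,z_{\sigma(b)})\,dz,\tag{7}
$$
where $\sigma$ runs over the permutations of the blocks of $\pi$.

Join two indices $j,j'$ if they have slots in a common block, and call the resulting connected classes *clusters*. Every block belongs to one cluster. Form a multigraph $G$ on the clusters, with one edge for each arrow $b\to\sigma(b)$ between different clusters. As many arrows enter a cluster as leave it, so all degrees are even.

Each term of (7), including its sign, factors over the components of $G$. Thus the moment is a sum, over partitions of $\{1,\dots,k\}$, of products of sums of connected terms. The same holds for every subfamily of the $k$ sums. These are the relations that define joint cumulants. So the cumulant is the sum of those terms of (7) for which $G$ is connected.

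The number of these terms does not depend on $n$. Consider one with $m\le k$ clusters. Choose one variable $y_i$ in cluster $i$, and write each other variable of that cluster as $y_i$ plus an offset. The integrand vanishes unless every $y_i$ lies in $W$ and every offset has length at most $kR$.

Fix the offsets. The factors internal to cluster $i$ form a function of $y_i$ bounded by $C\mathbf 1_W$. The remaining factors are translates of $K$ along the edges of $G$. Lemma 4 bounds the integral over $y$ by $CN^{(k-1)/2}$. Integrating over the bounded set of offsets finishes the proof. ∎

To prove (X3), fix a unit vector $a$ and put $Z_n=a^T\Sigma_n^{-1/2}e_n(\theta^*)$. This variable has mean $0$ and variance $1$. By (D3),
$$
Z_n=N^{-1/2}\sum_{i=1}^l\big(S_{q_i}(g_{i,n})-\mathbb ES_{q_i}(g_{i,n})\big)
$$
with uniformly bounded functions $g_{i,n}$. By multilinearity and Lemma 5, each cumulant of $Z_n$ of order at least three is $O(N^{-1/2})$. The method of moments gives $Z_n\Rightarrow\mathcal N(0,1)$, and the Cramér–Wold device gives (X3). Theorem 1(c) now gives (1). ∎

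## 4. Why the printed statement must be amended

This section is not used in the proofs above.

### The two conventions

Take $d=p=q_1=1$ and $W_n=[-n,n]$.

If $f$ may be unbounded, let $X$ be Poisson with intensity $\theta$ and take $f(u;\theta)=1+u$. Then $H=1$, but the only possible root is $\theta^*+e_n(\theta^*)/(2n)$. It has asymptotically Gaussian fluctuations of order $\sqrt n$.

If $C_0$ may depend on $V$, take $f=1$ and let $X$ be Poisson with random intensity $\theta\Lambda$, where $\Lambda$ is uniform on $\{1/2,3/2\}$. The root converges to $\theta^*\Lambda\ne\theta^*$.

### Condition (C)

**Proposition 6.** There is a model with $d=1$, $p=2$ and increasing intervals $W_n$ that satisfies (F1), (F2), (F3), (F3′) and (X1)–(X3), has $\lambda_{\max}(\Sigma_n)/\lambda_{\min}(\Sigma_n)=N$, and violates (1) for every sequence of roots.

*Proof.* Partition $[0,\infty)$ into cells of measure one. The cells are $[0,1)$ and, for each $b=1,4,16,\dots$:

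- the unit intervals $[j,j+1)\subset[b,2b)$, with $j$ an integer;
- the $2b$ sets $I\cup(I+b)$, where $I=[j/2,(j+1)/2)\subset[2b,3b)$.

Put $g=b^{-1/2}$ on each $[2b,4b)$ and $g=1$ elsewhere. Then $g$ is constant on each cell. Let $\Xi$ have one uniform point in each cell, independently.

For $\theta\in(0,\infty)^2$, let $X$ be the union of $\theta_2^{-1}\Xi$ and an independent Poisson process of intensity $\theta_1$ on $(-\infty,0)$. Its intensity is $\theta_1$ on the negative half-line and $\theta_2$ on the positive half-line, so (X1) holds. Take $\theta^*=(1,1)$. Then $c_1(u,v)$ is $-1$ if $u,v$ lie in the same cell and $0$ otherwise, so (X2) holds.

Use the first-order test function
$$
f(u;\theta)=\begin{cases}\big(1,\ (\theta_1-1)(-1)^{\lfloor u\rfloor}\big)^T,&u<0,\\ \big(0,\ g(u)\big)^T,&u\ge0,\end{cases}
$$
which satisfies (F1) and (F2). For $n\ge1$ let $b=4^n$, $L=3b$ and $W_n=[-L,L)$. Put $\gamma=\int_0^Lg$, which lies in $[L/3,L]$. Then $NH_n(\theta)=\operatorname{diag}(L,\gamma)$, so (F3) and (F3′) hold.

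Define
$$
U_1=\#\big(X\cap[-L,0)\big)-L,\qquad U_2=\sum_{u\in X\cap[-L,0)}(-1)^{\lfloor u\rfloor},\qquad U_3=\sum_{u\in X\cap[0,L)}g(u)-\gamma.
$$
The variables $U_1,U_2$ are the sum and difference of two independent centred Poisson variables of variance $L/2$. Only the $2b$ cells cut by the window contribute randomness to $U_3$. So $\sqrt b\,U_3$ is a centred $\operatorname{Bin}(2b,1/2)$ variable, independent of $(U_1,U_2)$. Hence
$$
\big(U_1/\sqrt L,\ U_2/\sqrt L,\ \sqrt2\,U_3\big)\Rightarrow(\xi_1,\xi_2,\xi_3),
$$
a vector of independent standard normal variables.

The estimating function is
$$
e_n(\theta)=\big(U_1-L(\theta_1-1),\ \ U_3+(\theta_1-1)U_2-\gamma(\theta_2-1)\big)^T.
$$
Thus $\Sigma_n=\operatorname{diag}(L,1/2)$, the eigenvalue ratio is $2L=N$, and (X3) holds. The only possible root satisfies
$$
N\Sigma_n^{-1/2}H(\hat\theta_n-\theta^*)=\left(\frac{U_1}{\sqrt L},\ \sqrt2\,U_3+\sqrt2\,\frac{U_1U_2}{L}\right)\Rightarrow\big(\xi_1,\ \xi_3+\sqrt2\,\xi_1\xi_2\big).
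$$
The second coordinate of the limit has variance $3$, so (1) fails. ∎

In particular, $o(N)$ in (C) cannot be weakened to $O(N)$.
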